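# Glass Phases and Size Segregation in Granular Media on Bethe Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Edwards' distribution for a hard sphere binary mixture under gravity, on a lattice whose layers are random graphs of connectivity $d$. We treat any number of layers and any vertical stability rule. For large $d$ we prove that the Bethe entropy of a packing is exact if all its sub-piles have positive entropy, and that the packing does not exist if one of them has negative entropy. From this we derive, without replica or cavity assumptions, a closed-form phase diagram for a two-layer mixture. It contains fluid and glass phases and a discontinuous segregation transition. For identical grains we prove that a transition occurs at every $d\ge3$, and that at large $d$ the glass of a deep pile has an unbounded number of frozen levels.

## 1 Introduction

This paper concerns granular mixtures which are compacted but cannot crystallize. In Edwards' Statistical Mechanics of powders [1], averages run over the mechanically stable arrangements of the grains, or **inherent states**. We ask how many such states have a given density profile, and when the ensemble becomes glassy. We also ask whether large grains then lie above the small ones (Brazil Nut Effect, BNE) or below them (reverse effect, RBNE).

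Coniglio, Fierro and Nicodemi [2] solved a mean field mixture with two layers, each a fully connected bipartite graph. They found three phases and, within one of them, a smooth passage from BNE to RBNE at $m_1\beta_1=m_2\beta_2$. Their lattice is unfrustrated and has no glass phase, but they announced that a Bethe lattice version has one.

That version was later studied by the cavity method. For identical grains, a glass transition was located by solving one-step replica symmetry breaking equations numerically [3]. For the mixture, a glass phase was reported in a single layer [4], and a first order BNE/RBNE transition was found in the fluid solution [5]. Without gravity, replica theory predicts mixture glasses in which only some particles freeze [6].

All these results rest on an ansatz. To our knowledge, proofs exist only for one layer of identical grains, which is the hard-core model on a random regular graph [7–10]. In that special case they are sharper than ours.

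Here we treat the layered mixture rigorously, including its glass phases. The distribution is recalled in Sect. 2 and the lattice is defined in Sect. 3. In Sect. 4 we count the inherent states for any number of layers. Sect. 5 gives the phase diagram and segregation patterns of two layers, and Sect. 6 deals with deep piles.

## 2 Probability distribution

Species 1 (small) and 2 (large) have masses $m_1,m_2$ and inverse configurational temperatures $\beta_1,\beta_2$. Following [2,11], a microstate $r$ has probability

$$P_r=Z^{-1}\,e^{-{\cal H}_{HC}-\beta_1m_1gH_1-\beta_2m_2gH_2}\;\Pi_r .\tag{1}$$

Here ${\cal H}_{HC}$ is the hard core potential and $H_k$ is the sum of the heights of the grains of species $k$. The projector $\Pi_r$ equals 1 on stable states and 0 otherwise. We either fix the numbers of grains or add a chemical potential.

Segregation is measured by the difference of mean heights, $\Delta h=h_1-h_2$, which is negative for BNE. We take eq. (1) as the definition of the model and make no claim about tap dynamics.

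## 3 A Bethe lattice model

There are $H$ layers, with spacing $h_0$, each with sites $i=1,\dots,N$. The bonds of each layer form a uniformly random $d$-regular graph, and different layers are independent. A site is in state 0, 1 or 2 according to whether it is empty or holds a small or a large grain. Within a layer, all neighbours of a large grain must be empty.

### 3.1 The projector and the allowed columns

The states of site $i$ in the $H$ layers form a **column** $c\in\{0,1,2\}^H$. In [2–5] both the projector and the vertical hard core, when present, act inside single columns. Their only effect is to select a set $\cal C$ of allowed non-empty columns.

We let $\cal C$ be arbitrary, except that a single grain on the floor is allowed for each species present. The empty column $\emptyset$ is always allowed. Thus, *emptying columns of an inherent state gives another inherent state*. Define

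$$M_{cc'}=\text{number of layers in which }c\text{ and }c'\text{ cannot be neighbours},\tag{2}$$

so that $0\le M_{cc'}\le H$.

The **profile** $\rho$ of a state lists the fractions $\rho_c$ of sites carrying column $c$. It determines the fractions $p_0,p_1,p_2$ of the three site states in each layer. Let $\Omega(\rho)$ be the number of inherent states with profile $\rho$.

## 4 Configurational entropy

The Bethe entropy of a profile is

$$S_B(\rho)=-\sum_{c\in{\cal C}\cup\{\emptyset\}}\rho_c\ln\rho_c+d\sum_{z=1}^H\kappa(p(z)),\tag{3}$$

where

$$\kappa(p)=p_0\ln p_0-(p_0-p_2)\ln(p_0-p_2)+\tfrac12(1-2p_2)\ln(1-2p_2).$$

If $p_2>p_0$ in some layer, then $\Omega=0$ and we set $S_B=-\infty$.

For large $d$, large grains jam at densities of order $(\ln d)/d$. We therefore write

$$L=\ln d,\qquad \rho_c=x_cL/d\quad(c\in{\cal C}),\qquad |x|=\sum_cx_c,\qquad \Lambda=NL^2/d .$$

At small densities $\kappa=-p_2^2/2-p_1p_2$ up to third order terms. Hence, uniformly for bounded $x$,

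$$NS_B=\Lambda\left[\phi(x)+O\!\left(\frac{\ln L}{L}\right)\right],\qquad \phi(x)=|x|-\tfrac12\,x\cdot Mx .\tag{4}$$

A **sub-pile** of $x$ is a vector $y$ with $0\le y_c\le x_c$ for all $c$. We call $x$ **$\epsilon$-free** if $\phi(y)\ge\epsilon|y|$ for all its sub-piles, and **free** if this holds for some $\epsilon>0$. Let $K$ be the set of $x$ whose sub-piles all have $\phi\ge0$.

Freeness is stable under small changes:

$$x\ \text{is }\epsilon\text{-free}\ \Longrightarrow\ x'\ \text{is }\big(\epsilon-H|(x'-x)^+|\big)\text{-free}.\tag{5}$$

Indeed, for $y\le x'$ and $y'=\min(y,x)$ one has $\frac12y\cdot My\le\frac12y'\cdot My'+H|y||y-y'|$.

**Theorem 1.** *Fix $H$, $\cal C$, $X>0$ and $\epsilon>0$. There is $d_0$ such that, with probability tending to 1 as $N\to\infty$ at fixed $d\ge 3$, the following hold for all profiles at once.*

1. *$\ln\Omega\le NS_B+o(N)$.*
2. *If $d\ge d_0$, $|x|\le X$ and $x$ is $\epsilon$-free, then $\ln\Omega=NS_B+o(N)$.*
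3. *If $d\ge d_0$, $|x|\le X$ and some sub-pile has $\phi\le-\epsilon$, then $\Omega=0$.*
4. *For every $d\ge3$, the equality in 2 holds if $\sum_{c\in\cal C}\rho_c$ is below a constant $\tau_0(d,H)>0$.*

Statement 2 is exact at finite $d$. The role of sub-piles is analogous to that of subset conditions in generalized random energy models [12,13]. The proof combines a second moment estimate with concentration, following the strategy of [8].

### 4.1 Average number of states

We generate each layer as a uniform pairing of its $Nd$ half-bonds. The resulting graph is simple with probability bounded away from zero, and is then uniform [14]. It therefore suffices to work with pairings.

Fix an assignment of columns to sites. A layer is admissible when every half-bond of a large grain is paired with one of an empty site. This has probability

$$\frac{(Ndp_0)!}{(Ndp_0-Ndp_2)!}\;\frac{(Nd-2Ndp_2-1)!!}{(Nd-1)!!}=e^{Nd\kappa+O(\ln N)} .$$

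Multiplying over layers and counting the assignments gives

$$\mathbb E\,\Omega(\rho)=e^{NS_B(\rho)+O(\ln N)} .\tag{6}$$

There are polynomially many profiles, so Markov's inequality gives statement 1.

For statement 3, empty columns to obtain a state whose profile is the sub-pile, up to rounding. By eqs. (4) and (6), the expected number of all such states is at most $N^{O(1)}e^{-\epsilon\Lambda/2}$, which tends to zero.

### 4.2 Pairs of states

Take two assignments with profiles $\rho,\rho'$, both with total column density at most $\tau\le1/8$. Let $\pi_{cc'}$ be the fraction of sites carrying $c$ in the first and $c'$ in the second. The matrix $\delta=\pi-\rho\otimes\rho'$ has zero row and column sums. For $c\in\cal C$ put

$$D_c=\sum_{c'\in\cal C}|\delta_{cc'}|\le(1+\tau)\rho_c .$$

**Probability that both are admissible.** For one layer of the first assignment define

$$w_0=\frac{p_0-p_2}{p_0\sqrt{1-2p_2}},\qquad w_1=\frac1{\sqrt{1-2p_2}},\qquad w_2=\frac{\sqrt{1-2p_2}}{p_0-p_2}.$$

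Set $\psi(\alpha,\gamma)=w_\alpha w_\gamma$ if the site states $\alpha,\gamma$ may be neighbours, and $\psi=0$ otherwise. Substitution shows that

$$\sum_\gamma\psi(\alpha,\gamma)p_\gamma=1,\qquad\sum_\alpha p_\alpha\ln w_\alpha=-\kappa(p).\tag{7}$$

Define $\psi'$ in the same way for the second assignment. The product of $\psi\psi'$ over all bonds equals $e^{-Nd(\kappa+\kappa')}$ if both assignments are admissible in this layer. Otherwise it is zero.

To bound its mean, draw the pairs of site states at the half-bonds independently from their empirical law, and join consecutive half-bonds. Conditioning on the correct empirical law reproduces the uniform pairing. The conditioning event has probability at least $(Nd+1)^{-9}$. Therefore

$$\Pr(\text{both admissible in layer }z)\le(Nd+1)^9\,e^{Nd(\kappa+\kappa')}\,(1+Q_z)^{Nd/2},\tag{8}$$

where

$$1+Q_z=\sum\pi_{cc'}\pi_{ee'}\,\psi(c_z,e_z)\,\psi'(c'_z,e'_z).$$

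Insert $\pi=\rho\otimes\rho'+\delta$. By eq. (7), the term without $\delta$ equals 1 and the linear terms vanish. In the quadratic term, the zero sums of $\delta$ allow us to replace $\psi$ by

$$\chi(\alpha,\gamma)=\psi(\alpha,\gamma)-\psi(\alpha,0)-\psi(0,\gamma)+\psi(0,0),$$

and likewise $\psi'$ by $\chi'$.

These kernels vanish if either argument is 0, so only columns in $\cal C$ contribute. Since $w_\alpha=1+O(\tau)$, they equal $-1+O(\tau)$ on forbidden pairs and $O(\tau)$ on allowed pairs. Thus, with $C$ depending only on $H$,

$$\sum_zQ_z\le D\cdot MD+C\tau|D|^2 .\tag{9}$$

**Number of pairs.** Relative to independent assignments, the joint law $\pi$ costs the entropy

$$I=\sum_{c,c'}\rho_c\rho'_{c'}\;q\!\left(\frac{\delta_{cc'}}{\rho_c\rho'_{c'}}\right),\qquad q(v)=(1+v)\ln(1+v)-v .$$

The function $q$ is convex and non-negative, with $q(0)=0$ and $q(v)\ge q(|v|)$. Keeping only $c,c'\in\cal C$ and using Jensen's inequality gives $I\ge\tau^2q(|D|/\tau^2)$.

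Combining this with eqs. (8) and (9), the expected number of pairs of inherent states with joint law $\pi$ is at most

$$N^{O(1)}e^{N[S_B(\rho)+S_B(\rho')-\Gamma]},\qquad\Gamma=\tau^2q\!\left(\frac{|D|}{\tau^2}\right)-\frac d2\left(D\cdot MD+C\tau|D|^2\right).\tag{10}$$

**Sign of $\Gamma$.** We use two facts for $v>0$. First, $q(v)\ge v(\ln v-1)$. Second, the ratio $q(v)/v^2=\int_0^1(1-t)(1+tv)^{-1}dt$ is decreasing.

Suppose $x$ is $\epsilon$-free and $|x|,|x'|\le X$. Put $\tau=XL/d$, $D=yL/d$ and $Y=|y|$. Fix any $Y_0\in(0,1/(2H)]$ and let $d$ be large.

- *Case $Y\ge Y_0$.* The first term of $\Gamma$ is at least $(1-o(1))YL^2/d$. Since $y\le(1+\tau)x$, eq. (5) bounds the second term by $(1-\epsilon+o(1))YL^2/d$. Hence
$$\Gamma\ge\tfrac12\,\epsilon\,YL^2/d .\tag{11}$$
- *Case $Y<Y_0$.* The first term is at least $(Y/Y_0)^2$ times its value at $Y_0$, hence at least $Y^2L^2/(2Y_0d)$. The second is at most $HY^2L^2/d$. Hence $\Gamma\ge0$.

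For arbitrary fixed $d$, the bound $|D|\le2\tau$ gives instead

$$\Gamma\ge|D|^2\left[\tfrac14q(2/\tau)-\tfrac d2(H+C)\right],$$

which is non-negative for small $\tau$.

Now take $\rho'=\rho$ and sum over $\pi$. Under the hypotheses of statement 2 or 4 we obtain $\mathbb E\,\Omega^2\le N^{O(1)}(\mathbb E\,\Omega)^2$. The Paley–Zygmund inequality then gives

$$\Pr\left(\Omega\ge\tfrac12\mathbb E\,\Omega\right)\ge N^{-O(1)} .\tag{12}$$

### 4.3 Typical lattices

Fix a small $\eta>0$. Let $\rho^+$ have $\lceil\eta N\rceil$ more columns of each type in $\cal C$ than $\rho$. By eq. (5), the estimate (12) applies to $\rho^+$, after halving $\epsilon$ and enlarging $X$ or $\tau$.

Call a lattice *good* if $\Omega(\rho^+)\ge\frac12\mathbb E\,\Omega(\rho^+)$. For a lattice $G$, let $U$ be the least number of bonds of $G$ missing from a good lattice. Switching the partners of two bonds changes $U$ by at most 2. The martingale inequality for pairings [14, Theorem 2.19], applied to the layers in succession, gives

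$$\Pr(|U-\mathbb EU|\ge t)\le2e^{-t^2/(4HdN)} .$$

Since $\Pr(U=0)\ge N^{-O(1)}$, we have $\mathbb EU=O(\sqrt{N\ln N})$. Thus $U\le\eta N/2$ except with exponentially small probability.

Take a state of profile $\rho^+$ on the nearest good lattice. Empty the columns at the ends of the $U$ missing bonds, which gives an inherent state on $G$. Then empty further columns until the profile is exactly $\rho$.

In all, $|{\cal C}|\lceil\eta N\rceil$ columns are emptied, so each resulting state has at most $e^{O(\eta\ln(1/\eta))N}$ preimages. Therefore

$$\ln\Omega(\rho)\ge NS_B(\rho^+)-O(\eta\ln(1/\eta))N .$$

A union bound over profiles and the uniform continuity of $S_B$ give statements 2 and 4 as $\eta\to0$. This proves Theorem 1.

### 4.4 Fluid and glass phases

Write the Gibbs weight of column $c$ as $d^{\,a_c}$ with $a_c$ fixed. This means that the $\beta_k$ and the chemical potential are measured in units of $\ln d$. Put

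$$F(x)=\phi(x)+\sum_ca_cx_c .\tag{13}$$

We use two ensembles.

- The mixture has $\lfloor n_kNL/d\rfloor$ grains of species $k$, so $x$ is bounded.
- The piles of Sect. 6 have a chemical potential, and every column has a large grain in layer 1. Then $\phi(x)\le|x|-|x|^2/2$, and statement 3 excludes $|x|>3$.

Let $F^*$ be the maximum of $F$ over the profiles of the ensemble which lie in $K$. From now on, $o(1)$ refers to $N\to\infty$ followed by $d\to\infty$.

**Theorem 2.** *Suppose that $F^*$ is also the supremum of $F$ over the free profiles of the ensemble. Then, with probability tending to 1, $\ln Z=\Lambda(F^*+o(1))$ and the distribution (1) concentrates near the maximizers. Moreover:*

- **Fluid.** *Suppose all maximizers are free. At large finite $d$, $\ln Z$ equals the Bethe expression maximized near them, up to $o(N)$. For any $\eta>0$, two independent samples share more than $\eta NL/d$ non-empty columns with probability at most $e^{-{\rm const}\cdot\Lambda}$.*
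- **Glass.** *Suppose no maximizer is free. Then each has a non-zero sub-pile with $\phi=0$. Two independent samples share at least $(2/H-o(1))NL/d$ non-empty columns with probability $e^{-o(\Lambda)}$.*

*Proof.* Statements 1 and 3 of Theorem 1, with compactness, give the upper bound on $Z$. They also show that profiles away from the maximizers contribute at most $e^{\Lambda(F^*-{\rm const})}$. Statement 2 gives the lower bound. Rounding to exact grain numbers can be done with single-grain columns.

In the fluid case, eq. (5) shows that a neighbourhood of the maximizers is uniformly free, so statement 2 applies throughout it. A pair sharing $\eta NL/d$ columns has $Y\ge\eta/2$. By eqs. (10), (11) and Markov's inequality, such pairs form a fraction at most $e^{-{\rm const}\cdot\Lambda}$ of the $\Omega(\rho)\Omega(\rho')$ pairs.

In the glass case, $\phi(y)/|y|\to1$ as $y\to0$, so its infimum 0 is attained at a non-zero sub-pile. This sub-pile has $|y|\ge2/H$, because $\phi(y)\ge|y|-H|y|^2/2$.

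From each typical state, extract by a fixed rule a set of columns whose profile is within $o(1)$ of such a sub-pile. By statement 1, only $e^{o(\Lambda)}$ outcomes are possible. By the Cauchy–Schwarz inequality, two samples give the same outcome with probability at least $e^{-o(\Lambda)}$. ∎

The hypothesis of Theorem 2 is mild, since $(1-\eta)x$ is $\eta$-free for every $x\in K$. It therefore always holds in the second ensemble.

In the first ensemble, scale the grain numbers as $(\lambda n_1,\lambda n_2)$. The same observation shows that $F^*(\lambda)-{\rm const}\cdot\lambda$ is non-increasing, and that the hypothesis holds at its continuity points. So it holds for all but countably many total densities at each composition.

## 5 Phase Diagram and Segregation Phenomena

We now take the columns of [2]: $H=2$, and each grain in the upper layer rests on a grain of either kind. Let

$$0<n_1<1,\qquad n=n_1+n_2,\qquad b_k=\beta_km_kgh_0/L>0 .$$

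Let $s$ and $l$ be the scaled densities of small and large grains in the upper layer, and let $t=s+l$. A layer with $T$ grains, of which $s'$ are small, contributes $-(T^2-s'^2)/2$ to $\phi$. Hence

$$\phi=R^2-(t-t_*)^2-s(n_1-s),\qquad F=\phi-b_1s-b_2l,\tag{14}$$

where

$$t_*=\frac{n-1}2,\qquad R^2=\frac{2+2n_1^2-(n-1)^2}4 .$$

By Theorem 1, there are no inherent states at large $d$ beyond the jamming density

$$n_J=1+\sqrt{2+2n_1^2}.$$

Assume $n<n_J$, so that $R>0$ and $t_*<1$. Define

$$\bar t=\max\{0,\;t_*-\min(b_2/2,R)\},\qquad E=\bar t\,(n-1-b_2-\bar t),$$

and

$$b_*=\begin{cases}b_2,&\bar t\ge n_1,\\[2pt] n_2-1-E/n_1,&\bar t<n_1,\ E\ge0,\\[2pt] b_2\,\dfrac{n_2-1}{n-1-\bar t},&\bar t<n_1,\ E<0 .\end{cases}\tag{15}$$

**Theorem 3.** *As $N\to\infty$ and then $d\to\infty$, the equilibrium state is given by the table below, where $s_0=(t_*^2-R^2)/(n_2-1)$. Each state is a fluid whenever it is not a glass.*

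| Region | $(s,l)$ | $\Delta h/h_0$ | Glass when |
|---|---|---|---|
| $b_1>b_*$ | $(0,\bar t)$ | $-\bar t/n_2$ | $b_2\ge2R$ and $t_*\ge R$ |
| $\bar t\ge n_1$, $b_1<b_*$ | $(n_1,\bar t-n_1)$ | $1-(\bar t-n_1)/n_2$ | $b_2\ge2R$ |
| $\bar t<n_1$, $b_1<\min(b_*,n_2-1)$ | $(n_1,0)$ | $1$ | never |
| $\bar t<n_1$, $n_2-1<b_1<b_*$ | $(s_0,0)$ | $s_0/n_1$ | always |

*Proof.* We first maximize $F$ under the weaker constraints $0\le s\le n_1$, $l\ge0$ and $\phi\ge0$. We then check that the solutions lie in $K$.

On the line $s=0$ the maximum is at $t=\bar t$. Call its value $F_0$. Since $\phi(t,s)\le\phi(t,0)$, eq. (14) gives

$$F\le F_0+(b_2-b_1)s-s(n_1-s),\tag{16}$$

with equality only for $t=\bar t$. This settles the case $\bar t\ge n_1$. It also settles the case $\bar t<n_1$ with $b_1\ge b_2$, where $s=0$ is optimal.

Next put $\omega=\partial_s\phi|_l=n_2-1-2l$. If $n_2\le1$, then $\omega\le0$ and again $s=0$. In that case $E\ge0$ and $b_*\le0$, in agreement with the table.

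There remains the case $\bar t<n_1$, $b_1<b_2$, $n_2>1$. At $(s,l)=(n_1,0)$ one has $\phi=n_2-n_2^2/2$. If $n_2\ge2$, this would give $t_*-R\ge n_1$, contrary to $\bar t<n_1$. So $n_2<2$, and this point has $\phi>0$.

No maximum has both $0<s<n_1$ and $l>0$, as the following cases show.

- If $\phi>0$, then $F$ is strictly convex in $s$ at fixed $t$.
- If $\phi=0$ and $\omega\le0$, lowering $s$ at fixed $l$ keeps $\phi\ge0$ and raises $F$.
- If $\phi=0$ and $s\ge n_1/2$, raising $s$ at fixed $t$ does the same.
- If $\phi=0$, $\omega>0$ and $s<n_1/2$, write $\phi=R^2+s\omega-(n_1+\omega)^2/4$. The curve $\phi=0$ is
$$s=\frac{n_1}2+\frac\omega4-\frac{R^2-n_1^2/4}{\omega}.$$
The condition $s<n_1/2$ forces $R>n_1/2$. Then $b_1s+b_2l$ is strictly concave along the curve and has no local minimum.

On the line $s=n_1$, $F$ decreases for $t\ge n_1$, so the best point has $l=0$. The only competitors of $F_0$ therefore lie on the line $l=0$.

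Let $\phi_0=R^2-t_*^2$. Then $F_0=\phi_0+E$, while on $l=0$

$$F=\phi_0+(n_2-1-b_1)s,\qquad\max(s_0,0)\le s\le n_1 .$$

The best value of $s$ is the upper end if $b_1<n_2-1$, and the lower end if $b_1>n_2-1$.

If $E\ge0$, the tie with $F_0$ occurs at $s=n_1$. If $E<0$, then $\bar t=t_*-R>0$, and the tie occurs at $s=s_0=\bar t(n-1-\bar t)/(n_2-1)$. These two ties give eq. (15), and eq. (16) shows that $b_*<b_2$ in both cases.

It remains to check the sub-piles. All the solutions have $t<1$, $t\le n/2$ and $l\le n_2$, so they are realized by allowed columns. Consider a sub-pile with $|y|=T$.

- For $T\le t$, we have $\phi(y)\ge T-T^2\ge(1-t)T$.
- For $t\le T\le n-t$, its lower layer has at most $n_2-l$ large grains, so
$$\phi(y)\ge T-\tfrac12\left[T^2-\big((T-n_2+l)^+\big)^2\right]-\tfrac12(t^2-s^2).$$

The last bound is concave in $T$. It is at least $(1-t)t$ at $T=t$, and it equals $\phi$ at $T=n-t$.

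Thus each solution lies in $K$, and it is free exactly when $\phi>0$. A solution with $\phi=0$ is a limit of free profiles: raise $l$ slightly in the first two rows of the table, and $s$ in the last. Theorem 2 now applies. ∎

The first row is BNE, reducing to a monolayer when $\bar t=0$. The other three rows are RBNE. The segregation parameter jumps at $b_1=b_*$, both in the fluid and in the glass.

The rule $m_1\beta_1=m_2\beta_2$ of [2] gives the transition exactly when $\bar t\ge n_1$, that is, when the upper layer holds at least as many grains as there are small ones. Otherwise the transition lies at $m_1\beta_1<m_2\beta_2$. In particular, for $\bar t<n_1$ and $E<0$ it separates two glasses, at

$$\frac{m_1\beta_1}{m_2\beta_2}=\frac{n_2-1}{t_*+R}<1 .$$

This ratio depends only on the amounts of the two species.

In the first two rows, when $t_*>R$, the glass begins on the surface

$$b_2^2+(n-1)^2=2+2n_1^2 .$$

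Beyond it, the density of the upper layer stays at $t_*-R$ as the configurational temperatures are lowered further.

## 6 Deep piles

Consider large grains only, each resting on the one below, so that the columns are stacks of height $1,\dots,H$. With the vertical hard core of [3], stacks standing on the first layer use every second layer, and renumbering gives the same model. A grain in layer $z$ has weight $e^{\mu-\beta mgh_0z}$.

### 6.1 A transition at every connectivity

Let $f_B(\mu)$ be the maximum over profiles of $S_B$ plus the logarithmic weight per site. For one species,

$$\frac{d^2\kappa}{dp_2^2}=\frac1{1-p_2}-\frac2{1-2p_2}<0,$$

so this functional has a negative definite Hessian. Its inward slope is infinite on the boundary of its domain. The maximizer is therefore unique and interior, and $f_B$ is analytic for all $\mu$.

As $\mu\to-\infty$ the maximizer tends to zero. Statements 1 and 4 of Theorem 1 then give $N^{-1}\ln Z\to f_B$.

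As $\mu\to+\infty$ the maximizer tends to the profile in which half the sites carry full stacks. There $S_B=(1-dH/2)\ln2<0$. By eq. (6), no state exists near that profile, so $N^{-1}\ln Z$ stays below $f_B$ by a positive constant. This last step is the first moment argument of [7]. We have proved the following.

**Theorem 4.** *For every $d\ge3$, $H\ge1$ and $\beta\ge0$, the free energy equals the analytic function $f_B$ at sufficiently negative $\mu$ and differs from it at large $\mu$. It is therefore singular in between.*

### 6.2 The glass at large connectivity

Write the weight of a grain as $d^{\,a-bz}$ with $a>b>0$. Let $u_1\ge u_2\ge\dots\ge u_H$ be the scaled layer densities. Then

$$F=u_1+\sum_z\left[(a-bz)u_z-\tfrac12u_z^2\right].$$

Among sub-piles with $|y|=T$, the tallest columns have the least entropy, namely $T-\frac12\sum_z\min(u_z,T)^2$. This is concave in $T$ between consecutive values of $u_z$. So $K$ is the convex set defined by

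$$\sigma_h=u_h-\tfrac12\Big(hu_h^2+\sum_{z>h}u_z^2\Big)\ge0\qquad(h=1,\dots,H),\tag{17}$$

where $\sigma_h$ is the entropy of the columns of height at least $h$. A profile is free exactly when $\sigma_h>0$ at every occupied level.

Since $F$ is strictly concave, the equilibrium profile is unique. The unconstrained maximizer is

$$u_1=1+a-b,\qquad u_z=(a-bz)^+\quad(z\ge2).$$

If it is free, then $N^{-1}\ln Z\to f_B$ at large finite $d$, by Theorem 2 and concavity. If one of its $\sigma_h$ is negative, the pile is a glass and $\ln Z$ lies below $Nf_B$ by order $\Lambda$. This locates the transition for every $H$.

For deep piles the glass can be solved explicitly. Put

$$z_0=a/b,\qquad\theta=a^2/b .$$

After the limits in $N$ and $d$, let $a\to0$ at fixed $\theta$, with $H\ge z_0$. This is a weak gravity limit in which $z_0\to\infty$.

**Theorem 5.** *In this limit $u_1\to1$, and $u_z/a\to v_*(\xi)$ as $z/z_0\to\xi\in(0,1)$. For $\theta<16/3$ the pile is a fluid, with $v_*=1-\xi$. For $\theta>16/3$ it is a glass, with*

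$$v_*(\xi)=\begin{cases}1-\xi,&\xi\le\xi_1,\\[2pt] \dfrac1{\theta\xi},&\xi_1\le\xi\le\frac14,\\[6pt] \dfrac{16}{3\theta}(1-\xi),&\xi\ge\frac14,\end{cases}\qquad\xi_1=\frac{1-\sqrt{1-4/\theta}}2 .\tag{18}$$

*The levels $h$ with $\sigma_h=0$, rescaled by $z_0$, become dense in $[\xi_1,\frac14]$. The total entropy $\phi$ tends to $1/2$ in both phases.*

*Proof.* For a non-increasing function $v$ on $[0,1]$, define

$$\sigma[v](\xi)=v(\xi)-\frac\theta2\left(\xi v(\xi)^2+\int_\xi^1v^2\right),\qquad J[v]=\int_0^1\left[(1-\xi)v-\tfrac12v^2\right]d\xi .$$

*The constraint holds for $v_*$.* For $v=1-\xi$,

$$\sigma[v]=v\left[1-\tfrac\theta6(1-\xi)(1+2\xi)\right].$$

The product $(1-\xi)(1+2\xi)$ has maximum $9/8$, attained at $\xi=1/4$. So $\sigma[v]>0$ on $[0,1)$ when $\theta<16/3$.

For the profile (18) and $\xi\ge1/4$, the same formula holds with $\theta$ replaced by $16/3$ in the bracket. Thus $\sigma[v_*]\ge0$ there, with equality at $1/4$. In general $\sigma[v]'=v'(1-\theta\xi v)$. Hence $\sigma[v_*]$ vanishes on $[\xi_1,1/4]$ and is positive for $\xi<\xi_1$.

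Take the trial profile $u_1=1+a-b$ and $u_z=av_*(z/z_0)$ for $z\ge2$, with $v_*=0$ beyond 1. Comparing sums with integrals gives $\sigma_h\ge a\,\sigma[v_*](h/z_0)$ for $2\le h<z_0$. Also $\sigma_1\to1/2$, since $\sum_{z\ge2}u_z^2\le a\theta$. So the trial profile lies in $K$. For $\theta<16/3$ it is the unconstrained maximizer and is free, which settles that case.

*The profile $v_*$ is optimal.* Let $\theta>16/3$ and suppose $\sigma[v]\ge0$. For $\xi\in[\xi_1,1/4]$,

$$\int_\xi^1v^2\le\frac{2v(\xi)}\theta-\xi v(\xi)^2\le\frac1{\theta^2\xi}=\int_\xi^1v_*^2 .$$

By the Cauchy–Schwarz inequality, $\int_\xi^1v_*(v-v_*)\le0$ for these $\xi$.

The function $W=(1-\xi)/v_*$ equals 1 below $\xi_1$, increases on $[\xi_1,1/4]$, and is constant above $1/4$. Therefore

$$J[v]-J[v_*]+\tfrac12\|v-v_*\|_2^2=\int_0^1(W-1)\,v_*(v-v_*)=\int dW(\xi)\int_\xi^1v_*(v-v_*)\le0 .\tag{19}$$

*The discrete maximizer converges.* Lowering the $u_z$, while keeping them ordered, preserves the conditions $T\ge\frac12\sum_z\min(u_z,T)^2$ which define $K$. The maximizer therefore has $u_z\le(a-bz)^+$ for $z\ge2$.

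Let $v$ equal $u_z/a$ on $((z-1)/z_0,z/z_0]$ for $z\ge2$, and $u_2/a$ on the first interval. Then eq. (17) gives $\sigma[v]\ge0$, and

$$F=\tfrac12(1+a-b)^2-\tfrac12(u_1-1-a+b)^2+a^2z_0\left(J[v]+O(1/z_0)\right).$$

Comparing with the trial profile and using eq. (19), we get $u_1=1+O(a)$ and $\|v-v_*\|_2^2=O(1/z_0)$. Since $v$ is monotone and $v_*$ is continuous, the convergence is locally uniform on $(0,1)$. It also follows that $\phi\to1/2$.

*The frozen levels are dense.* Suppose that, along a subsequence, no $\sigma_h$ vanishes for $h/z_0$ in some fixed subinterval of $(\xi_1,1/4)$. Vary the $u_z$ of that interval between the two adjacent values. Constraints above the interval are unaffected. Those below it involve these variables only through $\sum u_z^2$.

By convexity, the $u_z$ in the interval then maximize $F$ under a bound on $\sum u_z^2$ and the two end bounds. The solution of this problem is a multiple of $a-bz$, cut off at the end values. Such functions cannot converge to $1/(\theta\xi)$ on an interval, which is a contradiction. ∎

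The first columns to freeze are thus those taller than a quarter of the pile. They freeze while the total entropy is still positive, so the vanishing of the total Bethe entropy does not locate this transition.

Within the frozen band $u_z\simeq1/z$, independently of $\mu$ and $\beta$. The number of nested families of columns with zero entropy grows without bound with the depth. This is the pattern known from random energy models with a continuous hierarchy [15], rather than the single step assumed at small connectivity in [3].

## 7 Conclusions

Several questions remain open. Apart from statements 1 and 4 of Theorem 1 and Theorem 4, our results need large $d$ and densities of order $(\ln d)/d$. The transition lines are obtained to leading order in that limit. The dense small-grain phases of [2] lie outside this regime, and the explicit two-layer diagram assumes $n_1<1$. The $1/z$ profile relies on the independence of the layers, and we do not claim it for a cubic lattice. We have also not determined the weights of the pure states at finite $d$.

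Within these limits, the glass phase anticipated in [2] is established for the mixture. Its entropy and free energy follow from one criterion on sub-piles, valid for any number of layers. For two layers, this criterion gives the jamming density, the glass lines and the BNE/RBNE transition in closed form. For deep piles it gives a hierarchical glass, which forms while the pile as a whole still has positive entropy.
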